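\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bj}{\mathbf{j}}

\title{A uniform open image theorem for Galois groups of iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $d$ be an odd prime power and let $K$ be a number field containing the $d$th roots of unity. We prove, unconditionally, that the arboreal Galois group of $x^d+c$ at a strictly preperiodic basepoint $b\in K$ has index bounded in terms of $K$ and $d$ alone, as $c$ runs over all post-critically infinite parameters in $\mathcal{O}_K$. For quadratic polynomials we obtain a bound which assumes that one iterate is irreducible and which also depends on the $2$-rank of a class group. The main tool is a form of Runge's method for points of very different heights, with Roth's lemma as its zero estimate.
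\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq2$ be a power of a prime $p$, let $K$ be a number field containing the group $\mu_d$ of $d$th roots of unity, and let
\[\phi_c(x)=x^d+c,\qquad c\in K.\]
We call $\phi_c$ \emph{post-critically infinite} if the orbit of $0$ is infinite. When $b\in\overline K$ is not one of the points $\phi_c^n(0)$ with $n\geq1$, its iterated preimages form a complete $d$-ary rooted tree. Write $G_n(\phi_c,b)$ for the Galois group of $\phi_c^n(x)-b$ over $K(b)$, and $G_\infty(\phi_c,b)$ for the inverse limit. The children of each vertex form a $\mu_d$-orbit, so
\[G_\infty(\phi_c,b)\leq W_d,\]
where $W_d$ is the group of tree automorphisms commuting with $\mu_d$. This is the infinite iterated wreath product of cyclic groups of order $d$. For $d=2$ it is the full automorphism group of the binary tree.

The model for these groups is the $\ell$-adic representation of an elliptic curve without complex multiplication. Its image is open by Serre's theorem \cite{Serre}, and for fixed $K$ and $\ell$ the index is bounded \emph{independently of the curve} \cite{Arai,CT}. The proofs of uniformity rely on the structure of $\ell$-adic Lie groups. The group $W_d$ is not even finitely generated, and each level of the tree offers a new way for the Galois group to be small.

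Hindes has asked how much uniformity survives. He obtained uniform results for quadratic polynomials over $k(t)$ in \cite{H1}. Assuming Vojta's conjecture, he showed in \cite{H2} that one finite level decides surjectivity for the integer members of a one-parameter quadratic family. In \cite{H3} he treated $x^2+c$ unconditionally up to the fifth level, by finding the rational points on explicit curves. All levels can be handled at once when the parameter satisfies suitable congruences; see \cite{St1,St2}. To our knowledge, no unconditional bound for the index has been proved that covers all integral parameters of the family $x^d+c$.

The Tate module is built from preimages of a torsion point, so its closest counterpart here has a preperiodic basepoint. Periodic basepoints give infinite index, and we therefore take $b$ \emph{strictly preperiodic}, that is, preperiodic but not periodic. Following earlier cases in \cite{Jones,BHL}, Han and Tucker proved the analogue of Serre's theorem.

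\begin{thm}[\cite{HT}]\label{thm:HT}
If $c\in\mathcal O_K$, if $\phi_c$ is post-critically infinite, and if $b$ is strictly preperiodic, then $[W_d:G_\infty(\phi_c,b)]$ is finite.
\end{thm}

Their proof applies Faltings's theorem to curves depending on $c$, and it does not control the index as $c$ varies. Our main result is the uniform statement in odd degree.

\begin{thm}\label{thm:main}
Let $d$ be an odd prime power. There is a constant $C=C(K,d)$ such that
\[[W_d:G_\infty(\phi_c,b)]\leq C\]
for every $c\in\mathcal O_K$ with $\phi_c$ post-critically infinite and every strictly preperiodic $b\in K$. More generally, for each $\ell\geq1$ there is one bound $C(K,d,\ell)$ valid for all such $c$ and all strictly preperiodic $b\in\overline K$ of eventual period $\ell$.
\end{thm}

We deduce this from a theorem that allows denominators and even degrees. Like the rigidity statements of \cite{H2,H3}, it controls the whole tower by a single level.

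\begin{thm}\label{thm:general}
Fix $K$, $d$ and positive integers $s,D,M,\rho$. There are constants $N$ and $C$ with the following property. Let $c\in K$ be integral at all but at most $s$ primes, let $\phi_c$ be post-critically infinite, and let $b$ be strictly preperiodic with $[K(b):K]\leq D$. Then $[W_d:G_\infty(\phi_c,b)]\leq C$ in each of the following cases:
\begin{enumerate}
\item[\textup{(1)}] $d$ is odd and $\phi_c^N(x)-b$ has at most $M$ irreducible factors over $K(b)$;
\item[\textup{(2)}] $d$ is even, $\phi_c^N(x)-b$ is irreducible over $K(b)$, and the class group of $K(\phi_c^{-1}(b))$ has $2$-rank at most $\rho$.
\end{enumerate}
\end{thm}

\begin{rmk}
Only the number of primes in the denominator of $c$ matters, and not which primes they are. The index is always at least the number of irreducible factors of $\phi_c^N(x)-b$. So in odd degree, reducibility at bounded levels is the only obstruction to uniformity.
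\end{rmk}

A monic quadratic in $\ZZ[x]$ is conjugate by a translation to some $x^2+c$ with $4c\in\ZZ$. Part (2) and Gauss's genus theory therefore give the following.

\begin{cor}
For each $\omega$ there are $N$ and $C$ with the following property. Let $\phi\in\ZZ[x]$ be monic, quadratic and post-critically infinite, with $0$ strictly preperiodic. If the discriminant of $\phi$ has at most $\omega$ distinct prime factors and $\phi^N$ is irreducible, then $[W_2:G_\infty(\phi,0)]\leq C$.
\end{cor}

The proof of Theorem \ref{thm:general} never locates the levels at which the Galois group is small. We first bound their \emph{number}. This is not enough, because a single such level $n$ could a priori contribute a factor doubly exponential in $n$ to the index. We then show that each of them contributes only a bounded factor. Both steps come from one Diophantine inequality, Theorem \ref{thm:radicals}. It loses a factor $e=2.718\ldots$ for each point of the critical orbit that it uses, while each exceptional level gains a factor $p$. This is why $p=2$ needs an extra hypothesis.

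We do not settle the conjecture of \cite{H3} on $x^2+c$ at the basepoint $0$. In the last section we prove, by a different and simpler argument, a uniform statement about its prime levels.

\begin{thm}\label{thm:prime}
Let $c\in\ZZ$, with $c\neq-2$ and $-c$ not a square, and let $K_n$ be the splitting field over $\QQ$ of the $n$th iterate of $x^2+c$. Then $[K_n:K_{n-1}]=2^{2^{n-1}}$ for all primes $n\geq29$, with at most two exceptions.
\end{thm}

\section{Relating Galois Groups and Perfect Powers}\label{sec:galois}

Let $\phi=\phi_c$ be post-critically infinite, put $c_n=\phi^n(0)$, and let $b$ be strictly preperiodic. Let $S$ consist of the archimedean places of $K$, the places above $p$, and the places at which $c$ is not integral. Every preperiodic point is nonzero and is integral outside $S$. We write
\[T_n=\phi^{-n}(b),\qquad L=K(b),\qquad L_n=L(T_n),\qquad L_\infty=\textstyle\bigcup_n L_n.\]

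Let $t\geq1$ be least such that $\phi^t(b)$ is periodic; we call $t$ the \emph{tail length} of $b$. Let $b^*$ be the periodic point with $\phi^t(b^*)=\phi^t(b)$, and put $\pi=\phi^{t-1}(b^*)$. Then
\[\phi^{t-1}(b)=\zeta\pi\qquad\text{for some }\zeta\in\mu_d,\ \zeta\neq1.\]
Both $b^*$ and $\pi$ lie in the forward orbit of $b$, hence in $L$. The point $\pi$ is unchanged when $b$ is replaced by an iterated preimage.

\begin{definition}
A prime of an algebraic extension of $L$ is \emph{ordinary} if it does not lie above $S$ and does not divide $\pi$. An integer $n\geq1$ is \emph{good for $b$} if $p\nmid v_\fq(c_n-b)$ for some ordinary prime $\fq$ of $K(b)$. Otherwise $n$ is \emph{bad for $b$}.
\end{definition}

The number of non-ordinary primes is unbounded as $c$ varies. The second part of the next lemma shows that together they account for only one twist.

\begin{lem}\label{lem:val}
\textup{(1)} An ordinary prime divides at most one of the numbers $c_n-b$, $n\geq1$.

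\textup{(2)} If $n$ is bad for $b$, then one of the two numbers $c_n-b$ and $(c_n-b)/(b^*-b)$ has valuation divisible by $p$ at every prime of $L$ not above $S$.
\end{lem}

\begin{proof}
Put $w=b^*-b$. Outside $S$, it divides $\phi^{t-1}(b^*)-\phi^{t-1}(b)=(1-\zeta)\pi$. Hence $0\leq v_\fq(w)\leq v_\fq(\pi)$, and $w$ is a unit at ordinary primes.

Suppose that $c_n\equiv c_{n+m}\equiv b\pmod\fq$ with $m\geq1$. Then $\phi^m(b)\equiv b$. Replacing $m$ by a large multiple divisible by the period of $\pi$, we get $b^*\equiv b$. This proves (1).

Now let $\fq$ lie outside $S$ and divide $\pi$. We have $c_n\equiv\phi^n(\pi)\pmod{\pi^d}$ for all $n\geq1$. If $\phi^n(\pi)=b^*$, it follows that $v_\fq(c_n-b)=v_\fq(w)$. It remains to show that $c_n-b$ is a unit at $\fq$ when $\phi^n(\pi)\neq b^*$.

Suppose that $c_n\equiv b\pmod\fq$. Then the periodic point $\pi'=\phi^{n+t-1}(\pi)$ satisfies $\pi'\equiv\zeta\pi\equiv0$. The map $\phi$ never lowers the valuation of a difference of integral points, and it raises that valuation for two distinct points divisible by $\fq$. As $\pi$ and $\pi'$ are periodic, this forces $\pi'=\pi$. Since $\phi^{t-1}$ is injective on periodic points, $\phi^n(\pi)=b^*$.
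\end{proof}

The next lemma is the usual ramification argument in this subject; compare \cite{St1,Jones,HT}.

\begin{lem}\label{lem:inertia}
Let $\fQ$ be an ordinary prime of $L_\infty$ dividing $c_n-b$, and let $\fq=\fQ\cap L$.
\begin{enumerate}
\item[\textup{(1)}] For $j<n$ the elements of $T_j$ are distinct modulo $\fQ$. Exactly one vertex $\alpha$ of the whole tree is congruent to $c$, and $\alpha\in T_{n-1}$.
\item[\textup{(2)}] The inertia group of $\fQ$ over $L$ fixes every vertex that is not a proper descendant of $\alpha$. In particular $\fq$ is unramified in $L_{n-1}$.
\item[\textup{(3)}] If $p\nmid v_\fq(c_n-b)$, the inertia group is transitive on the children of $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
If a vertex of $T_{m-1}$ is congruent to $c$, then $c_m\equiv b$, so $m=n$ by Lemma \ref{lem:val}. Two distinct congruent elements of $T_j$ map, under some iterate, to two distinct congruent siblings. These siblings are congruent to $0$, so their parent is congruent to $c$, and $j\geq n$. Part (1) now follows from $c_n-b=\prod_{\alpha'\in T_{n-1}}(c-\alpha')$.

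The children of a vertex $\alpha'\neq\alpha$ are the $d$th roots of the unit $\alpha'-c$. So inertia fixes them if it fixes $\alpha'$, and (2) follows by induction. Finally, the valuation of $\alpha-c$ in $L_{n-1}$ equals $v_\fq(c_n-b)$, which gives (3).
\end{proof}

\begin{definition}
Let $0\leq j<n$. We say that $n$ is \emph{$j$-regular} if for every $\alpha\in T_j$ there is an ordinary prime $\fQ$ of $L_\infty$ with $c_{n-j}\equiv\alpha\pmod\fQ$ and $p\nmid v_{\fQ\cap L}(c_n-b)$.
\end{definition}

\begin{lem}\label{lem:regular}
Let $j_0\leq j<n$. Suppose that $G_\infty(\phi,b)$ has equally many orbits on $T_{j_0}$ and on $T_j$, and that $n-j_0$ is good for every $\beta\in T_{j_0}$. Then $n$ is $j$-regular.
\end{lem}

\begin{proof}
Let $\alpha\in T_j$ have ancestor $\beta\in T_{j_0}$. Choose an ordinary prime of $K(\beta)$ at which $c_{n-j_0}-\beta$ has valuation prime to $p$, and a prime $\fQ$ of $L_\infty$ above it. Then $\fQ$ divides $c_n-b=\prod_{\beta'\in T_{j_0}}(c_{n-j_0}-\beta')$. By Lemma \ref{lem:inertia}, the other factors are units and there is no ramification in $L_{j_0}/L$. Hence $p\nmid v_{\fQ\cap L}(c_n-b)$.

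Some descendant of $\beta$ in $T_j$ is congruent to $c_{n-j}$ modulo $\fQ$. By the hypothesis on orbits, the stabilizer of $\beta$ is transitive on these descendants. So a conjugate of $\fQ$ works for $\alpha$.
\end{proof}

\begin{lem}\label{lem:descent}
Let $j_1<j$, and suppose that every $n$ with $j_1<n\leq j$ is $(n-1)$-regular.
\begin{enumerate}
\item[\textup{(1)}] Every element of $W_d$ that fixes $T_{j_1}$ pointwise agrees on $T_j$ with an element of $\Gal(L_j/L_{j_1})$.
\item[\textup{(2)}] Let $\beta\in T_i$ with $j_1\leq i\leq j$, and let $\Pi$ be a product of powers of the numbers $c_{n-i}-\beta$ with $n>j$. If $\Pi$ is a $p$th power in $L_j$, then it is a $p$th power in $L_{j_1}(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j_1<n\leq j$ and $\alpha\in T_{n-1}$, Lemma \ref{lem:inertia} provides an inertia group $I_\alpha$ at an ordinary prime dividing $c_n-b$. It moves only proper descendants of $\alpha$, and it acts as the full group $\mu_d$ on the children of $\alpha$. Given an element of $W_d$ fixing $T_{j_1}$, we can multiply it by elements of the groups $I_\alpha$ so that it fixes $T_{j_1+1}$, then $T_{j_1+2}$, and so on up to $T_j$. This proves (1).

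If the given element also fixes $\beta$, no proper ancestor $\alpha$ of $\beta$ is needed in this process. Hence $\Gal(L_j/L_{j_1}(\beta))$ is generated by the images of groups $I_\alpha$ that fix $\beta$. Each factor $c_{n-i}-\beta$ of $\Pi$ divides $c_n-b$ for some $n>j$. By Lemma \ref{lem:val}, $\Pi$ is therefore a unit at the primes defining the $I_\alpha$. So these groups fix the $p$th roots of $\Pi$.
\end{proof}

We can now bound the index in terms of the number of irregular levels, wherever they lie, provided that one independence condition holds.

\begin{thm}\label{thm:criterion}
Let $j\geq j_1+2$, and let $I$ be a finite set of integers, each at least $j+2$. Suppose that:
\begin{enumerate}
\item[\textup{(a)}] every $n$ with $j_1<n\leq j$ is $(n-1)$-regular;
\item[\textup{(b)}] every $n>j$ outside $I$ is $j$-regular;
\item[\textup{(c)}] for each $\beta\in T_{j-2}$, the numbers $c_{n-j+2}-\beta$ with $n\in I$ are independent modulo $p$th powers in $L_{j_1}(\beta)$.
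\end{enumerate}
Then $[W_d:G_\infty(\phi,b)]\leq d^{(\#I+1)d^j}$.
\end{thm}

\begin{proof}
View $\Gamma=\Gal(L_\infty/L_j)$ as a closed subgroup of $W_d^{T_j}$, with one factor for the subtree rooted at each $\alpha\in T_j$. The abelianization of $W_d^{T_j}$ is
\[\prod_{n>j,\ \alpha\in T_j}\mu_d,\]
where the $(n,\alpha)$ coordinate multiplies the rotations at the vertices $\alpha'\in\phi^{-(n-1-j)}(\alpha)$. On $\Gamma$, this coordinate is the Kummer character of
\[\Delta_{n,\alpha}=\prod_{\alpha'}(\alpha'-c)=(-1)^{d^{n-1-j}}(c_{n-j}-\alpha).\]
The sign is a $d$th power when $n\geq j+2$.

Call a finitely supported family $a=(a_{n,\alpha})$ in $\mathbb F_p$ a \emph{relation} if $\prod\Delta_{n,\alpha}^{a_{n,\alpha}}$ is a $p$th power in $L_j$. The relations form a module for $\Gal(L_j/L)$. For $n\notin I$ and $\alpha\in T_j$, hypothesis (b) and Lemmas \ref{lem:val} and \ref{lem:inertia} give a prime of $L_j$, not above $p$, at which $\Delta_{n,\alpha}$ has valuation prime to $p$ and every other $\Delta_{n',\alpha'}$ is a unit. This has two consequences. Every relation is supported on $I\times T_j$. Also, the image of $\Gamma$ in the abelianization contains each factor $(n,\alpha)$ with $n\notin I$, so this image has index at most $d^{\#I\cdot d^j}$.

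Call the sets $\phi^{-2}(\beta)$ with $\beta\in T_{j-2}$ \emph{blocks}. We claim that every relation, as a function of $\alpha$, is constant on each block. Suppose that $a$ is not constant on $\phi^{-2}(\beta)$. By Lemma \ref{lem:descent}(1), $\Gal(L_j/L)$ contains a $p$-group $P$ that is transitive on this block and fixes the rest of $T_j$. For some $\sigma\in P$, the relation $\sigma a-a$ is nonzero and is supported on the block. The relations supported on the block thus form a nonzero $\mathbb F_p[P]$-module, which has a nonzero $P$-fixed vector. Since
\[\prod_{\alpha\in\phi^{-2}(\beta)}(c_{n-j}-\alpha)=c_{n-j+2}-\beta,\]
this vector is a dependence among the numbers in (c) modulo $p$th powers in $L_j$. By Lemma \ref{lem:descent}(2) the dependence holds in $L_{j_1}(\beta)$, a contradiction. The claim follows.

If $X\subset T_j$ contains no complete block, then no nonzero relation is supported on $X$. Hence no nontrivial continuous character $W_d^X\to\mu_p$ vanishes on $\Gamma$. As $W_d^X$ is a pro-$p$ group, $\Gamma$ surjects onto it.

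Fix $\alpha\in T_j$. Blocks have at least four elements, so we may write $T_j=X_1\cup X_2$, where each $X_i$ contains $\alpha$ and contains no complete block. Given $g_1,g_2\in W_d$, choose $\gamma_i\in\Gamma$ with component $g_i$ at $\alpha$ and component $1$ on the rest of $X_i$. The commutator $[\gamma_1,\gamma_2]$ has component $[g_1,g_2]$ at $\alpha$ and is trivial elsewhere. So $\Gamma$ contains the closed commutator subgroup of $W_d^{T_j}$, and its index in $W_d^{T_j}$ is at most $d^{\#I\cdot d^j}$. Finally, $[W_d:W_d^{T_j}]\leq d^{d^j}$.
\end{proof}

\section{Dynamical Galois Groups: Parameters with Few Bad Primes}

We reduce Theorem \ref{thm:general} to two Diophantine lemmas, which are proved in Section \ref{sec:runge}.

\begin{lem}\label{lem:few}
Fix $K,d,s,D,\rho$. There is $r$ with the following property. Suppose that $c$ is integral at all but at most $s$ primes and that $[K(b):K]\leq D$. If $p=2$, suppose also that the class group of $L_1$ has $2$-rank at most $\rho$. Then at most $r$ integers are bad for $b$.
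\end{lem}

\begin{lem}\label{lem:indep}
Fix $d$ and $R$. There are $J$ and $n_0$ with the following property. Let $F\supset K(b)$ be a number field with $[F:\QQ]\leq R$ and with at most $R$ places above $S$. Let $\beta\in\phi^{-J}(b)$ have degree $d^J$ over $F$. Then any $R$ or fewer of the numbers $c_n-\beta$ with $n\geq n_0$ are independent modulo $p$th powers in $F(\beta)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In case (2), take $M=1$. If the theorem is false, then for every $N$ there is a pair $(c,b)$ that satisfies the hypotheses at level $N$ and has index greater than $N$. We pass to subsequences of this sequence of pairs.

By a diagonal argument, we may assume that for each fixed $j$ the number of Galois orbits on $T_j$ is eventually constant along the sequence. The limiting numbers are nondecreasing in $j$ and at most $M$, so they are constant for $j\geq j_0$, say. In case (2) we take $j_0=0$.

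Call $n>j_0$ \emph{exceptional} if $n-j_0$ is bad for some $\beta\in T_{j_0}$. Lemma \ref{lem:few}, applied to each such $\beta$, bounds the number of exceptional levels along the sequence. We may assume that this number is constant, and that for each $i$ the $i$th exceptional level either is constant or tends to infinity. Choose $j_1\geq j_0$ larger than all the constant ones, and let $I$ be the set of the others.

Choose $R$ bounding $\#I$, the degree of $F=L_{j_1}$ and the number of its places above $S$. Let $J$ and $n_0$ be given by Lemma \ref{lem:indep}, and put $j=j_1+J+2$. Far enough along the sequence, the numbers of orbits on $T_{j_0},\dots,T_j$ agree, and every element of $I$ exceeds $n_0+j+1$. Lemma \ref{lem:regular} then gives hypotheses (a) and (b) of Theorem \ref{thm:criterion}. By Lemma \ref{lem:descent}(1), each $\beta\in T_{j-2}$ has degree $d^J$ over $F$. So Lemma \ref{lem:indep}, with basepoint $\phi^J(\beta)\in T_{j_1}$, gives hypothesis (c).

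The index is therefore at most $d^{(R+1)d^j}$ for all late terms of the sequence. This is a contradiction.
\end{proof}

\section{Radicals Along the Critical Orbit}\label{sec:runge}

Runge's method bounds integral points when only a few branches at infinity are visited; see \cite{Levin}. We need it for several points of the critical orbit at once, with no bound on the ratios of their heights. We treat widely separated points as independent variables, and their separation is what makes Roth's lemma applicable. The pattern of proof is that of Thue, Siegel and Roth. The case of odd $p$ in Lemma \ref{lem:few} is close in spirit to Corvaja and Zannier's bound for the number of large integral points on curves with at least three points at infinity \cite{CZ}.

For a place $v$ of a number field $E$, let $|\cdot|_v$ extend the usual absolute value on $\QQ_v$, and put $\|x\|_v=|x|_v^{[E_v:\QQ_v]/[E:\QQ]}$. We write $h$ for the absolute logarithmic height. The height of a polynomial is the projective height of its coefficient vector.

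Consider the following data:
\begin{itemize}
\item a number field $E\supset\mu_p$ and an element $c\in E$ with $\phi_c$ post-critically infinite;
\item a finite set $S_E$ of places containing the archimedean places and those at which $c$ is not integral;
\item a finite set $\cB\subset E$ of strictly preperiodic points, all of the same tail length;
\item integers $n_1<\dots<n_k$;
\item a set $\cU$ of integer vectors $u=(u_{i,\beta})_{1\leq i\leq k,\,\beta\in\cB}$, pairwise incongruent modulo $p$, and for each $u\in\cU$ an element $y_u\in E$ with
\[y_u^p=\prod_{i,\beta}\Big(1-\frac{\beta}{c_{n_i}}\Big)^{u_{i,\beta}}.\]
\end{itemize}
Suppose that $v\in S_E$ satisfies $|\beta/c_{n_i}|_v<p^{-2}$ for all $i$ and $\beta$. Then the binomial series for $(1-\beta/c_{n_i})^{1/p}$ converges in $E_v$, and we can define $\chi_v:\cU\to\mu_p$ by
\[y_u=\chi_v(u)\prod_{i,\beta}\Big(1-\frac{\beta}{c_{n_i}}\Big)^{u_{i,\beta}/p}.\]
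We call the functions $\chi_v$ the \emph{patterns} of the data.

\begin{thm}\label{thm:radicals}
Fix $d$ and $R$. There is $n_0$ with the following property. If $[E:\QQ]$, $\#S_E$, $\#\cB$ and $k$ are at most $R$, and if $n_1\geq n_0$, then there are at least $e^{-k}\,\#\cU$ distinct patterns.
\end{thm}

We first deduce the two lemmas. In both proofs $S_E$ is the set of places above $S$.

\begin{proof}[Proof of Lemma \ref{lem:few}]
Let $F\supset K$ be a number field with $s_F$ places above $S$. Let $F(S,p)\subset F^\times/F^{\times p}$ be the group of classes whose valuations outside $S$ are divisible by $p$. The $S$-unit theorem gives
\[\#F(S,p)\leq p^{s_F}\cdot\#\mathrm{Cl}(F)[p].\]

Suppose that $p$ is odd. Since $p>e$, we can fix $k$ with $p^{k-1}e^{-k}>\#S$. Let $g$ be the minimal polynomial of $b$ over $K$, so that $g(c_n)=N_{L/K}(c_n-b)$. By Lemma \ref{lem:val}(2), the classes of $g(c_n)$ for bad $n$ lie in two cosets of $K(S,p)$. If there are sufficiently many bad integers, we can therefore find $k$ of them, $n_1+1<\dots<n_k+1$, that give the same class and have $n_1$ as large as Theorem \ref{thm:radicals} requires.

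Let $\cB$ be the set of roots of $g\circ\phi$ and let $E=K(\cB)$. Then $p$ divides $\#\cB$, and
\[g(c_{n_i+1})=c_{n_i}^{\#\cB}\prod_{\beta\in\cB}\Big(1-\frac{\beta}{c_{n_i}}\Big).\]
Let $\cU$ consist of the vectors $u_{i,\beta}=U_i$ with $0\leq U_i<p$ and $p\mid\sum_iU_i$. Then $\#\cU=p^{k-1}$, and every $y_u$ can be chosen in $K$. The product of binomial series defining $\chi_v(u)$ is symmetric in $\cB$, so $\chi_v$ depends only on the place of $K$ below $v$. There are thus at most $\#S$ patterns, contrary to Theorem \ref{thm:radicals}.

Suppose that $p=2$, and let $n\geq2$ be bad for $b$. By Lemma \ref{lem:inertia}(1), an ordinary prime of $L_1$ divides at most one factor of $c_n-b=\prod_{\theta\in T_1}(c_{n-1}-\theta)$. Since $K(\theta)=L_1$, it follows that $n-1$ is bad for every $\theta\in T_1$. By Lemma \ref{lem:val}(2), the tuple of square classes of the numbers $c_{n-1}-\theta$ in $L_1$ takes at most $(2\,\#L_1(S,2))^d$ values, and this number is bounded.

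Fix $k$ with $4^{k-1}e^{-k}>dD\,\#S$. If there are sufficiently many bad integers, then $k$ large ones, $n_1+2<\dots<n_k+2$, give the same tuple. Take $\cB=T_2$ and $E=L_2$. Let $\cU$ consist of the vectors $u_{i,\beta}=U_{i,\phi(\beta)}\in\{0,1\}$ such that $\sum_iU_{i,\theta}$ is even for every $\theta\in T_1$. Then $\#\cU=2^{d(k-1)}\geq4^{k-1}$, and every $y_u$ can be chosen in $L_1$. As before, $\chi_v$ depends only on the place of $L_1$ below $v$. So there are at most $dD\,\#S$ patterns, again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:indep}]
Put $m=d^J$. A vector in $\mu_p^m$ with exactly $i$ entries equal to $1$ has at most $\binom mi(p-1)^{m-i}$ rearrangements. This number is $o(p^m)$ as $m\to\infty$, uniformly in $i$. Fix $J$ so that it is always less than $p^{m-1}e^{-R}/R$.

Suppose that $\prod_{i=1}^k(c_{n_i}-\beta)^{a_i}=\gamma_\beta^p$, where $k\leq R$, $0<a_i<p$ and $\gamma_\beta\in F(\beta)$. Let $\cB=\phi^{-J}(b)$ and $E=F(\cB)$. Conjugating over $F$, we get such an identity for every $\beta\in\cB$, with $\sigma\gamma_\beta=\gamma_{\sigma\beta}$ for $\sigma\in\Gal(E/F)$. Put $A=\prod_ic_{n_i}^{a_i}$. For each $U\in\{0,\dots,p-1\}^{\cB}$ with $p\mid\sum_\beta U_\beta$, define
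\[u_{i,\beta}=a_iU_\beta,\qquad y_u=A^{-\sum_\beta U_\beta/p}\prod_\beta\gamma_\beta^{U_\beta}.\]
These are data as above, with $\#\cU=p^{m-1}$.

At a place $v$ that defines a pattern, choose a $p$th root of $A$ and write
\[\gamma_\beta=\epsilon_\beta\,A^{1/p}\prod_i(1-\beta/c_{n_i})^{a_i/p},\qquad\epsilon_\beta\in\mu_p.\]
Then $\chi_v(u)=\prod_\beta\epsilon_\beta^{U_\beta}$. Since $\mu_p\subset F$, the pattern at any conjugate of $v$ over $F$ comes from a rearrangement of the vector $(\epsilon_\beta)$. There are at most $R$ places of $F$ to consider, so there are fewer than $p^{m-1}e^{-R}$ patterns in all. This contradicts Theorem \ref{thm:radicals} once the $n_i$ are large in terms of $d$ and $R$.
\end{proof}

The core of Theorem \ref{thm:radicals} involves no dynamics, and we state it separately. It concerns a sequence of data, and the symbols $O(\cdot)$ and $o(\cdot)$ refer to this sequence.

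\begin{prop}\label{prop:RR}
Fix $k\geq1$, finite index sets $\cU$ and $V$, and positive numbers $\lambda_v$, $v\in V$, with sum $1$. Let each term of a sequence consist of a number field $E\supset\mu_p$, distinct places of $E$ indexed by $V$, a point $\xi\in(E^\times)^k$, and for each $u\in\cU$ a polynomial and a number
\[P_u=\prod_{i=1}^kP_{u,i}(z_i)\in E[z_1,\dots,z_k],\qquad y_u\in E^\times,\]
with $P_{u,i}(0)=1$ and $y_u^p=P_u(\xi)$. Put $H_i=h(\xi_i)$, and assume:
\begin{enumerate}
\item[\textup{(a)}] the $P_u$ have bounded degree, and for $u\neq u'$ the quotient $P_u/P_{u'}$ is not a $p$th power in $E(z_1,\dots,z_k)$;
\item[\textup{(b)}] $H_1\to\infty$, $H_{i+1}/H_i\to\infty$ and $h(P_{u,i})=o(H_1)$;
\item[\textup{(c)}] $\log\|\xi_i\|_v=-(\lambda_v+o(1))H_i$ for all $i$ and all $v\in V$.
\end{enumerate}
Let $\psi_u\in E[[z_1,\dots,z_k]]$ be the $p$th root of $P_u$ with constant term $1$. Then for all late terms, each $\psi_u$ converges at $\xi$ in $E_v$ for $v\in V$, and at least $\#\cU\cdot k!/k^k$ of the functions $\chi_v(u)=y_u/\psi_u(\xi)$, $v\in V$, are distinct.
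\end{prop}

We use two standard results.

\emph{Siegel's lemma} \cite[\S2.9]{BG}. A system of $m$ homogeneous linear equations in $n>m$ unknowns over $E$, whose matrix has height at most $\eta$, has a nonzero solution in $E^n$ of height at most
\[\frac{m}{n-m}\Big(\eta+\frac12\log n\Big)+\frac{\log|\mathrm{disc}\,E|}{2[E:\QQ]}.\]

\emph{Roth's lemma} \cite[Lemma 6.3.7]{BG}. Let $Z\in\overline\QQ[z_1,\dots,z_k]$ be nonzero, of degree at most $d_i$ in $z_i$, where $d_i\geq1$. Let $\xi\in\overline\QQ^k$ and $0<\sigma\leq1/2$. Suppose that $d_{i+1}\leq\sigma d_i$ for $i<k$ and that $\min_id_ih(\xi_i)\geq\sigma^{-1}(h(Z)+4kd_1)$. Then $Z(\xi+z)$ contains a monomial $z^{\bj}$ with $\sum_i j_i/d_i\leq2k\sigma^{1/2^{k-1}}$.

\begin{proof}[Proof of Proposition \ref{prop:RR}]
We begin with a bound for Taylor coefficients. Let $P$ be a polynomial in one variable with $P(0)=1$. The coefficient of $z^m$ in $P^{1/p}=\sum_n\binom{1/p}{n}(P-1)^n$ is a sum of at most $2^m$ terms. Each term is $\binom{1/p}{n}$ times a product of $n\leq m$ coefficients of $P$, and $\binom{1/p}{n}$ is an element of $p^{-2n}\ZZ$ of absolute value at most $1$. So this coefficient has $\|\cdot\|_v\leq\Gamma_v(P)^m$ at every place $v$, where
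\begin{equation}\label{eq:eis}
\Gamma_v(P)\geq1,\qquad\sum_v\log\Gamma_v(P)\leq h(P)+\log(2p^2).
\end{equation}
Put $\Gamma_v=\prod_{u,i}\Gamma_v(P_{u,i})$. Then $\sum_v\log\Gamma_v=o(H_1)$, and the coefficient of $z^{\bm}$ in $\psi_u$ has $\|\cdot\|_v\leq\Gamma_v^{|\bm|}$, where $|\bm|=\sum m_i$. By (c), for $v\in V$ the series $\psi_u(\xi)$ eventually converges, and its sum tends to $1$.

Suppose that the conclusion fails. Passing to a subsequence, we may assume that the set $X=\{\chi_v:v\in V\}$ has a fixed size $B<\#\cU\cdot k!/k^k$. Fix $\tau>k$ with $B\tau^k/k!<\#\cU$. For each term choose a real number $\Omega\geq H_k(H_k+\log|\mathrm{disc}\,E|)$, and put $\delta_i=\lfloor\Omega/H_i\rfloor$. Then
\[\delta_k\to\infty,\qquad\delta_{i+1}/\delta_i\to0,\qquad\delta_iH_i=(1+o(1))\Omega,\qquad\delta_1=o(\Omega).\]
The \emph{weight} of a multi-index $\bm$ is $\sum m_i/\delta_i$.

\smallskip
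\emph{Step 1: the auxiliary function.} We look for polynomials $Q_u\in E[z_1,\dots,z_k]$, not all zero and of degree at most $\delta_i$ in $z_i$, such that for every $\chi\in X$ the series
\[\Phi_\chi=\sum_{u\in\cU}\chi(u)Q_u\psi_u\]
has no monomial of weight less than $\tau$. There are at least $\#\cU\prod\delta_i$ unknowns and at most $(B\tau^k/k!+o(1))\prod\delta_i$ equations, so the ratio $m/(n-m)$ in Siegel's lemma is bounded. The nonzero entries of the matrix are roots of unity times Taylor coefficients of the $\psi_u$ of total degree at most $\tau\delta_1$. Its height is therefore $o(\delta_1H_1)=o(\Omega)$. We obtain a solution of height $o(\Omega)$, which we scale so that one coefficient equals $1$. If $\|Q\|_v$ denotes the maximum of $\|\cdot\|_v$ over the coefficients of all the $Q_u$, then
\[\|Q\|_v\geq1,\qquad\sum_v\log\|Q\|_v=o(\Omega).\]

\smallskip
\emph{Step 2: vanishing at $\xi$.} Let $\widetilde\psi_u\in E[[z_1,\dots,z_k]]$ be the $p$th root of $P_u(\xi+z)$ with constant term $y_u$, and write
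\[\Phi(z)=\sum_uQ_u(\xi+z)\widetilde\psi_u(z)=\sum_{\bj}a_{\bj}z^{\bj}.\]
Let $0<\varepsilon<1$ be a constant, to be chosen below, and let $\bj$ have weight at most $\varepsilon$. In particular $|\bj|\leq\delta_1$. The estimates that follow are uniform in $\bj$.

The polynomial $P_{u,i}(\xi_i+z_i)/P_{u,i}(\xi_i)$ has height $O(H_i)$. By \eqref{eq:eis}, there are numbers $\Lambda_{i,v}\geq1$ and a constant $C_1$, independent of $\varepsilon$, such that $\sum_v\log\Lambda_{i,v}\leq C_1H_i$ and the coefficient of $z^{\bm}$ in $\widetilde\psi_u$ has $\|\cdot\|_v\leq\|y_u\|_v\prod_i\Lambda_{i,v}^{m_i}$. Hence at every place
\[\|a_{\bj}\|_v\leq\|Q\|_v\,\max_u\{1,\|y_u\|_v\}\prod_i\Big(\max\{1,\|\xi_i\|_v\}^{\delta_i}\Lambda_{i,v}^{j_i}\Big),\]
apart from archimedean factors whose product is $\exp(O(\delta_1))$. Since $h(y_u)=O(H_k)=o(\Omega)$, we obtain
\begin{equation}\label{eq:trivial}
\prod_{v\notin V}\|a_{\bj}\|_v\leq\exp\big((k+C_1\varepsilon+o(1))\Omega\big).
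\end{equation}

Now let $v\in V$. Then $\widetilde\psi_u(z)=\chi_v(u)\psi_u(\xi+z)$ over $E_v$, because both sides are $p$th roots of $P_u(\xi+z)$ with the same constant term. So $\Phi(z)=\Phi_{\chi_v}(\xi+z)$. Writing $\Phi_{\chi_v}=\sum b_{\bm}z^{\bm}$, we have
\[a_{\bj}=\sum_{\bm\geq\bj}\binom{\bm}{\bj}b_{\bm}\,\xi^{\bm-\bj},\qquad\|b_{\bm}\|_v\leq\exp(o(\Omega))\,\Gamma_v^{|\bm|}.\]
Only indices $\bm$ of weight at least $\tau$ occur. Summing over these,
\[\|a_{\bj}\|_v\leq\exp(o(\Omega))\,(4\Gamma_v)^{|\bj|}\sum_{\bm}2^{-|\bm|}\prod_i\big(4\Gamma_v\|\xi_i\|_v\big)^{m_i-j_i}.\]
Here $(4\Gamma_v)^{|\bj|}=\exp(o(\Omega))$, and (c) gives $\log(4\Gamma_v\|\xi_i\|_v)=-(\lambda_v+o(1))\Omega/\delta_i$. As $\bm-\bj$ has weight at least $\tau-\varepsilon$ and $\sum\lambda_v=1$, we get
\begin{equation}\label{eq:small}
\prod_{v\in V}\|a_{\bj}\|_v\leq\exp\big(-(\tau-\varepsilon+o(1))\Omega\big).
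\end{equation}
Choose $\varepsilon$ with $k+C_1\varepsilon<\tau-\varepsilon$. By \eqref{eq:trivial}, \eqref{eq:small} and the product formula, $a_{\bj}=0$. So for all late terms, $\Phi$ has no monomial of weight at most $\varepsilon$.

\smallskip
\emph{Step 3: Roth's lemma.} Put $q=p^{\#\cU}$ and
\[Z=\prod_{\chi:\,\cU\to\mu_p}\ \sum_u\chi(u)Q_u\psi_u.\]
The product is unchanged when any one $\psi_u$ is multiplied by a $p$th root of unity. It is therefore a fixed polynomial in the quantities $Q_u^pP_u$. Hence $Z\in E[z_1,\dots,z_k]$, its degree in $z_i$ is at most $d_i:=2q\delta_i$, and its height is $o(\Omega)$. By (a) and Kummer theory the $\psi_u$ are linearly independent over $E(z_1,\dots,z_k)$, so $Z\neq0$.

The same formula, with $Q_u(\xi+z)\widetilde\psi_u$ in place of $Q_u\psi_u$, shows that the power series $\Phi(z)$ divides $Z(\xi+z)$. By Step 2, every monomial $z^{\bj}$ of $Z(\xi+z)$ has $\sum j_i/d_i>\varepsilon/(2q)$. But for every fixed $\sigma$, the hypotheses of Roth's lemma hold for all late terms. Taking $\sigma$ small gives a contradiction.
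\end{proof}

\begin{rmk}
Let $p=k=2$ and $E=\QQ$. Take the two polynomials $1$ and $(1-z_1^2)(1-z_2^2)$, and let $\xi_i=1/x_i$, where $x_1,x_2$ come from widely separated solutions of $x^2-2y^2=1$. Then equality holds in Proposition \ref{prop:RR}. Pell equations are thus a real obstacle to removing the class group from Lemma \ref{lem:few} by this method.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:radicals}]
We first recall some height estimates. Put $\kappa_v=\log^+\|c\|_v+\log^+\|2\|_v$. Then $\log^+\|\phi(x)\|_v$ and $d\log^+\|x\|_v$ differ by at most $\kappa_v$. By telescoping, $g_v(x)=\lim d^{-n}\log^+\|\phi^n(x)\|_v$ exists and differs from $\log^+\|x\|_v$ by at most $\kappa_v$. The canonical height $\hat h=\sum_vg_v$ therefore satisfies $|\hat h-h|\leq h(c)+\log2$. In particular, preperiodic points have height at most $h(c)+\log2$, and
\[d^2\hat h(0)=\hat h(c^d+c)\geq(d-1)h(c)-O(1).\]
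We have $\hat h(0)>0$, and only finitely many $c$ have bounded degree and bounded height. Hence $1+h(c)=O(\hat h(0))$, with a constant depending only on $d$ and $R$. It follows that
\begin{equation}\label{eq:heights}
\log^+\|c_n\|_v=d^ng_v(0)+O(\hat h(0)),\qquad h(c_n)=(d^n+O(1))\hat h(0).
\end{equation}
Also $g_v(0)=0$ for $v\notin S_E$.

Suppose that there are counterexamples with $n_1\to\infty$. We may assume that $0\leq u_{i,\beta}<p$, since reducing $u$ modulo $p$ and adjusting $y_u$ accordingly does not change the patterns. Pass to a subsequence along which $k$, $\#\cB$, $\#S_E$ and $\cU$ are constant, each gap $n_{i+1}-n_i$ either is constant or tends to infinity, and each ratio $g_v(0)/\hat h(0)$ with $v\in S_E$ has a limit $\lambda_v$. Let $V$ index the places with $\lambda_v>0$, so that $\sum_{v\in V}\lambda_v=1$.

Cut the list $n_1,\dots,n_k$ at the unbounded gaps. This gives $k'\leq k$ runs, with first terms $m_1<\dots<m_{k'}$. Write $n_i=m_{l(i)}+\nu(i)$, where $l(i)$ is the run containing $n_i$ and $\nu(i)$ is constant. Put $\xi_l=1/c_{m_l}$, and for $\beta\in\cB\cup\{0\}$ put
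\[A_{\nu,\beta}(z)=z^{d^\nu}\big(\phi^\nu(1/z)-\beta\big).\]
These polynomials have constant term $1$ and height $O(\hat h(0))$, and
\[1-\frac{\beta}{c_{n_i}}=\frac{A_{\nu(i),\beta}(\xi_{l(i)})}{A_{\nu(i),0}(\xi_{l(i)})}.\]
Define
\[P_u=\prod_{i,\beta}\Big(A_{\nu(i),\beta}(z_{l(i)})\,A_{\nu(i),0}(z_{l(i)})^{p-1}\Big)^{u_{i,\beta}},\qquad y'_u=y_u\prod_{i,\beta}A_{\nu(i),0}(\xi_{l(i)})^{u_{i,\beta}}.\]
Then $(y'_u)^p=P_u(\xi)\neq0$.

For $\beta\in\cB$, the roots of $A_{\nu,\beta}$ are simple, and they are the reciprocals of the points of $\phi^{-\nu}(\beta)$. These sets are disjoint for distinct pairs $(\nu,\beta)$, because the points of $\cB$ have the same positive tail length. They also avoid the iterated preimages of $0$, which are not preperiodic. So $u$ can be read off from the orders of vanishing of $P_u$, and hypothesis (a) of Proposition \ref{prop:RR} holds. Hypotheses (b) and (c) follow from \eqref{eq:heights}.

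At $v\in V$, the numbers $\beta/c_{n_i}$ tend to $0$, while $A_{\nu(i),0}(\xi_{l(i)})$ and $\psi_u(\xi)$ tend to $1$. So for late terms, $v$ defines a pattern, and this pattern is $u\mapsto y'_u/\psi_u(\xi)$. By Proposition \ref{prop:RR} there are at least $\#\cU\cdot k'!/k'^{k'}\geq e^{-k}\#\cU$ patterns, a contradiction.
\end{proof}

\section{Dynamical Galois Groups: Integral Parameters}

To prove Theorem \ref{thm:main}, we must remove the hypothesis on irreducible factors from Theorem \ref{thm:general}. We use the Eisenstein argument of Jones and Levy \cite{JL}, together with Gleason's method of proving transversality by reduction modulo $p$; see \cite{Epstein} for the latter.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\neq y$ be algebraic integers that are congruent modulo a prime above $p$. Then $x^d-y^d$ has larger valuation than $x-y$ at that prime. Hence \emph{distinct periodic points of $\phi_c$ are incongruent modulo every prime above $p$}. In particular, points of $K$ have eventual period at most $p^{[K:\QQ]}$, and it suffices to prove the statement for a fixed period $\ell$.

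The tree of $b$ is a subtree of the tree of $\zeta\pi=\phi^{t-1}(b)$. The group $G_\infty(\phi,b)$ is the image of the stabilizer of $b$ in $G_\infty(\phi,\zeta\pi)$, so its index is at most that of $G_\infty(\phi,\zeta\pi)$. We may therefore assume that $b=\zeta\pi$. Then $L=K(\pi)$ has degree at most $D=d^\ell$ over $K$.

Let $\fp$ be a prime of $L$ above $p$, and let $\pi_n$ be the point in the cycle of $\pi$ with $\phi^n(\pi_n)=\pi$. The polynomial $\phi^n(x+\pi_n)-b$ has constant term $(1-\zeta)\pi$ and is congruent to $x^{d^n}$ modulo $\fp$. Each of its monic irreducible factors thus has constant term in $\fp$. So for every $n$,
\begin{equation}\label{eq:factors}
\phi^n(x)-b\ \text{ has at most }\ v_\fp\big((1-\zeta)\pi\big)\ \text{ irreducible factors over }L.
\end{equation}

Suppose that $\pi\notin K$. Then $\pi$ has two distinct conjugates over $K$. They are periodic, so a given prime of $\overline\QQ$ above $p$ cannot divide both. We can therefore choose $\fp\nmid\pi$. The bound in \eqref{eq:factors} is then at most $D[K:\QQ]$, and Theorem \ref{thm:general} applies.

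Suppose now that $\pi\in K$. We claim that for each $n\geq1$, only finitely many of these pairs $(c,\pi)$ make $c_n-\zeta\pi$ a $p$th power in $K$. Let $Y$ be a geometrically irreducible component of the curve $\phi_z^\ell(x)=x$ in the $(z,x)$-plane, and put $f=\phi_z^n(0)-\zeta x$.

At each point at infinity of $Y$ the function $z$ has a pole, since $x$ is integral over $\overline\QQ[z]$. The order of this pole is $d$ times the order of the pole of $x$, since otherwise the orbit of $x$ would be unbounded there. Hence $f$ has a pole of order divisible by $p$ at every point at infinity. It follows that $f$ has a zero on $Y$.

At such a zero, $0$ is preperiodic for $\phi_z$, so $z$ and $x$ are algebraic integers. The Jacobian matrix of $(\phi_z^\ell(x)-x,\,f)$ with respect to $(z,x)$ is congruent to
\[\begin{pmatrix}1&-1\\1&-\zeta\end{pmatrix}\pmod p.\]
As $p$ is odd, $p$ does not divide $1-\zeta$, so the zero is simple. The cover $y^p=f$ of $Y$ is therefore irreducible. It is unramified at infinity, so it has at least $p\geq3$ points at infinity. By Siegel's theorem it has finitely many integral points over any number field. This proves the claim.

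Let $N$ be given by Theorem \ref{thm:general} with $M=1$. For $\alpha\in T_{n-1}$, the polynomial $x^d-(\alpha-c)$ is irreducible over $K(\alpha)$ unless $\alpha-c$ is a $p$th power there. If $\alpha$ has degree $d^{n-1}$ over $K$, then the norm of $\alpha-c$ is $-(c_n-b)$. By the claim and induction on $n$, the polynomial $\phi^N(x)-b$ is irreducible for all but finitely many of our pairs, and Theorem \ref{thm:general} bounds their indices. Each of the finitely many remaining pairs has finite index, by \eqref{eq:factors} and Theorem \ref{thm:general}, or by Theorem \ref{thm:HT}.
\end{proof}

\section{Other uniform properties: $x^2+c$ and $b=0$}

In \cite{H3}, failure of maximality at a prime level $n$ is traced to an integral point on one of the curves $\pm y^2=c_n/c$, and the points are determined for $n=5$. We show that one integer $c$ cannot give points on three of these curves with $n\geq29$.

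\begin{proof}[Proof of Theorem \ref{thm:prime}]
By \cite[\S1]{St1}, all iterates of $x^2+c$ are irreducible, and for $n\geq2$ we have $[K_n:K_{n-1}]=2^{2^{n-1}}$ unless $c_n$ is a square in $K_{n-1}$. For an odd prime $n$, the integer $c_n/c$ is coprime to $2c_1\cdots c_{n-1}$, so its prime factors are unramified in $K_{n-1}$. We also have $c_m\geq|c|^{2^{m-2}}$ for $m\geq2$. This is clear for $c>0$, and for $c\leq-3$ it follows from $c_2\geq2|c|$ and $c_{m+1}\geq c_m^2/2$.

An exceptional prime $n\geq29$ thus satisfies $c_n=|c|y^2$ for a positive integer $y$. With $u=c_{n-1}/|c|$, this reads $y^2-|c|u^2=\pm1$. Hence $|c|$ is not a square, so $|c|\geq2$, and
\[\epsilon_n=\frac{\sqrt{c_n}+c_{n-1}}{\sqrt{|c|}}\]
is a unit in $\QQ(\sqrt{|c|})$.

Put $t_n=c/c_{n-1}^2$ and $\lambda=\lim2^{-m}\log c_m$. For $n\geq29$ we have $|t_n|\leq|c|^{1-2^{27}}$ and $|t_{n+1}|\leq t_n^2$. From $c_m=c_{m-1}^2(1+t_m)$ we get
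\[\log\epsilon_n=2^{n-1}\lambda+\log\frac{2}{\sqrt{|c|}}+\eta_n,\qquad
\eta_n=\log\frac{1+\sqrt{1+t_n}}{2}-\sum_{i\geq0}\frac{\log(1+t_{n+i})}{2^{i+1}},\]
and $|\eta_n+t_n/4|\leq t_n^2$.

Suppose that $29\leq n_1<n_2<n_3$ are exceptional, and put
\[m_1=2^{n_3}-2^{n_2},\qquad m_2=2^{n_1}-2^{n_3},\qquad m_3=2^{n_2}-2^{n_1}.\]
Since $\sum m_i=\sum m_i2^{n_i}=0$, the unit $\prod\epsilon_{n_i}^{m_i}$ has logarithm $\sum m_i\eta_{n_i}$. We have $m_1\geq2^{n_3-1}$ and $|m_i|\leq2^{n_3}$, so the first term of this sum dominates. The sum is therefore nonzero, and its absolute value is at most $2^{n_3}|t_{n_1}|/3$. A positive real quadratic unit other than $1$ has logarithm of absolute value at least $\log\frac{1+\sqrt5}{2}>\frac13$. Hence
\begin{equation}\label{eq:gap}
2^{n_3}>|c|^{2^{27}-1}.
\end{equation}

On the other hand, $X=c_{n_3-1}$ gives an integral point on $Y^2=|c|(X-c)(X^2+c)$. Baker \cite{Baker} proved that if $g$ is a cubic with distinct roots and with integer coefficients of absolute value at most $H$, then the integral points of $Y^2=g(X)$ satisfy $\log|X|<(10^6H)^{10^6}$. Here $H=|c|^3$ and $10^6\leq|c|^{20}$, so
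\[2^{n_3-4}\leq\log c_{n_3-1}<|c|^{23\cdot10^6}.\]
This contradicts \eqref{eq:gap}.
\end{proof}

\end{document}
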